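\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{clm}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dpr}{dp}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Disjoint pairs in uniform families}
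\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Erd\H os--Ko--Rado theorem, a $k$-uniform family on $[n]$ that is larger than a full star has two disjoint members if $n\ge 2k$. Ahlswede asked how many disjoint pairs a family of a given size must have, and Bollob\'as and Leader conjectured an answer. For families no larger than a union of $r$ full stars, Das, Gan and Sudakov showed that an initial segment of the lexicographic order is optimal if $n>108k^2r(k+r)$. Balogh, Das, Liu, Sharifzadeh and Tran obtained the same conclusion for $n\ge Ck^2r^3$. In this paper we show that $n\ge 500rk$ is enough, which is best possible apart from the constant, and we find all extremal families. As a consequence, the Bollob\'as--Leader conjecture holds for all $n$ and $k$ whenever the family contains at most $1/1000$, or at least $999/1000$, of all $k$-sets.
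\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$ and $[i,j]=\{i,\dots,j\}$, and $\binom{W}{k}$ stands for the family of $k$-subsets of a set $W$. For a family $\F$, let $\dpr(\F)$ be the number of unordered pairs of disjoint members of $\F$. Thus $\F$ is \emph{intersecting} exactly when $\dpr(\F)=0$. For $X\subseteq[n]$ put
\[
\U_X:=\Bigl\{F\in\tbinom{[n]}{k}: F\cap X\ne\emptyset\Bigr\},\qquad \U_r:=\U_{[r]}.
\]
We call $\U_{\{x\}}$ a \emph{full star}. So $\U_r$ is a union of $r$ full stars, and $|\U_r|=\binom nk-\binom{n-r}k$.

\begin{theorem}[Erd\H os--Ko--Rado \cite{EKR}]
If $n\ge 2k$ and $\F\subseteq\binom{[n]}k$ has more than $\binom{n-1}{k-1}$ members, then $\dpr(\F)\ge1$.
\end{theorem}

One would like to know the smallest value of $\dpr(\F)$ when $|\F|$ is given. For non-uniform families this was solved by Frankl \cite{Fra77} and by Ahlswede \cite{Ahl80}, who asked for the uniform version. Say that $A$ precedes $B$ in the \emph{lexicographic order} if $\min(A\triangle B)\in A$, and let $\cL(s)$ consist of the first $s$ members of $\binom{[n]}{k}$ in this order. Ahlswede and Katona \cite{AK78} showed that for $k=2$ the minimum is always attained by some $\cL(s)$ or by the complement of one.

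A family is an \emph{$\ell$-ball} if, for some $j$, it contains all $k$-sets $F$ with $|F\cap[j]|\ge\ell$ and all its members satisfy $|F\cap[j+1]|\ge \ell$. The families $\cL(s)$ are $1$-balls, and their complements are isomorphic to $k$-balls.

\begin{conjecture}[Bollob\'as--Leader \cite{BL03}]\label{conj}
Among the subfamilies of $\binom{[n]}k$ of any given size, the minimum number of disjoint pairs is attained by an $\ell$-ball for some $\ell$.
\end{conjecture}

Katona, Katona and Katona \cite{KKK} settled the size $\binom{n-1}{k-1}+1$. To our knowledge, the following two theorems are the strongest general results.

\begin{theorem}[Das--Gan--Sudakov \cite{DGS}]\label{thmDGS}
If $n>108k^2r(k+r)$ and $\F\subseteq\binom{[n]}k$ satisfies $|\F|\le|\U_r|$, then $\dpr(\F)\ge\dpr(\cL(|\F|))$.
\end{theorem}

\begin{theorem}[Balogh--Das--Liu--Sharifzadeh--Tran \cite{BDLST}]\label{thmBDLST}
There is an absolute constant $C$ such that the conclusion of Theorem \ref{thmDGS} holds for $n\ge Ck^2r^3$.
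\end{theorem}

Both theorems need $k=O(\sqrt n)$, even for $r=2$, and both need $r=O(\sqrt n)$, even for fixed $k$. This leaves the following question, cf.\ \cite{BDLST}.

\begin{question}\label{quest}
Is there an absolute constant $C$ such that the conclusion of Theorem \ref{thmDGS} holds for $n\ge Crk$?
\end{question}

We answer Question \ref{quest} affirmatively. Our plan comes from Huang and Peng \cite{HP}, who, building on Han and Kohayakawa \cite{HK}, removed the assumption that $n$ is large from a stability theorem for intersecting families. They pass to a stable family, set aside a few distinguished points, and sort the members by their traces. They prove the required inequalities on a smaller window of the ground set and add them up. Finally they undo the shifts to identify the extremal families.

Here the distinguished points are the centers of $r$ stars. Every shift is allowed in our problem, so we do not need their restriction on the shifts. The main difficulty is that we must count disjoint pairs, and two sets with disjoint traces on a window may still meet outside it. We therefore use two complementary windows, chosen at random. The sets missing from the stars are examined in one window, and the sets lying outside the stars in the other. Our main result is the following.

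\begin{theorem}\label{main}
Let $k\ge2$, $r\ge1$ and $n\ge 500rk$. If $\F\subseteq\binom{[n]}k$ and $|\U_{r-1}|\le|\F|\le|\U_r|$, then
\[
\dpr(\F)\ge\dpr(\cL(|\F|)).
\]
Moreover, equality holds if and only if one of the following holds.\\
(i) There is an $(r-1)$-set $Y$ such that $\U_Y\subseteq\F$ and $\F\setminus\U_Y$ is intersecting.\\
(ii) There is an $r$-set $X$ such that $\F\subseteq\U_X$, and $\U_X\setminus\F$ is an intersecting family each of whose members meets $X$ in exactly one point.
\end{theorem}

Smaller families are covered by taking a smaller $r$. The extremal families are those found in \cite{DGS} in the range of Theorem \ref{thmDGS}.

\begin{corollary}\label{cor}
Let $n\ge k\ge 2$. Conjecture \ref{conj} holds with $\ell=1$ for all sizes $s\le\frac1{1000}\binom nk$, and with $\ell=k$ for all sizes $s\ge\frac{999}{1000}\binom nk$.
\end{corollary}

Section \ref{sec2} proves Theorem \ref{main} assuming two lemmas, which are established in Section \ref{sec3}. In Section \ref{sec4} we deduce Corollary \ref{cor} and show that the bound on $n$ has the right order.

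\section{Proof of Theorem \ref{main}}\label{sec2}

The case $r=1$ is trivial, so throughout Sections \ref{sec2} and \ref{sec3} we assume that $k,r\ge2$ and $n\ge500rk$. For two families $\G$ and $\G'$, let $e(\G,\G')$ be the number of pairs $(G,G')\in\G\times\G'$ with $G\cap G'=\emptyset$. Put
\[
m:=n-r,\qquad D:=\binom{n-k}{k}-\binom{m-k+1}{k},\qquad w(t):=\binom{m-k+t}{k}-\binom{m-k+1}{k},
\]
and for $\F\subseteq\binom{[n]}k$ define
\[
\Delta(\F):=\dpr(\F)-\dpr(\U_{r-1})-D\bigl(|\F|-|\U_{r-1}|\bigr).
\]

\begin{fact}\label{fact}
(i) If $|Y|=r-1$ and $\U_Y\subseteq\F$, then $\Delta(\F)=\dpr(\F\setminus\U_Y)$.\\
(ii) If $|X|=r$, $\A=\U_X\setminus\F$ and $\B=\F\setminus\U_X$, then
\begin{equation}\label{eqDelta}
\Delta(\F)=\sum_{A\in\A}w(|A\cap X|)+\binom{m-k}{k-1}|\B|+\dpr(\A)+\dpr(\B)-e(\A,\B).
\end{equation}
\end{fact}

\begin{proof}
A $k$-set avoiding $Y$ is disjoint from exactly $D$ members of $\U_Y$. This gives (i), and in particular $\Delta(\U_X)=0$. A $k$-set $G$ is disjoint from exactly $d(G):=D-w(|G\cap X|)$ members of $\U_X$. We have
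\[
\dpr(\F)=\dpr(\U_X)-\sum_{A\in\A}d(A)+\dpr(\A)+\sum_{B\in\B}d(B)-e(\A,\B)+\dpr(\B).
\]
Since $|\F|=|\U_X|-|\A|+|\B|$ and $w(0)=-\binom{m-k}{k-1}$, we obtain (ii).
\end{proof}

Call $\F$ \emph{standard} if $\U_Y\subseteq\F$ for some $(r-1)$-set $Y$, or $\F\subseteq\U_X$ for some $r$-set $X$. Note that $w(1)=0$ and $w(t)>0$ for $t\ge2$. So by Fact \ref{fact}, the standard families with $\Delta(\F)=0$ are exactly those described in (i) and (ii) of Theorem \ref{main}. The family $\cL(s)$ is one of them if $|\U_{r-1}|\le s\le|\U_r|$. Hence Theorem \ref{main} follows from the next statement, in which the size of $\F$ is arbitrary.

\begin{theorem}\label{thmDelta}
Every $\F\subseteq\binom{[n]}k$ satisfies $\Delta(\F)\ge0$. If $\Delta(\F)=0$, then $\F$ is standard.
\end{theorem}

We recall the shifting operation. Given $x<y$, let $R$ range over the $(k-1)$-subsets of $[n]\setminus\{x,y\}$ and put
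\begin{equation}\label{eqPQ}
\begin{split}
\cP&:=\{R: R\cup\{x\}\in\F,\ R\cup\{y\}\notin\F\},\\
\cQ&:=\{R: R\cup\{y\}\in\F,\ R\cup\{x\}\notin\F\}.
\end{split}
\end{equation}
The \emph{shift} $S_{xy}(\F)$ is obtained from $\F$ by replacing $R\cup\{y\}$ with $R\cup\{x\}$ for every $R\in\cQ$. A family is \emph{stable} if no shift changes it. Every family becomes stable after finitely many shifts. It is known that shifts do not increase the number of disjoint pairs (see \cite{BL03}), and we need the exact difference.

\begin{fact}\label{factshift}
$\Delta(S_{xy}(\F))=\Delta(\F)-e(\cP,\cQ)$.
\end{fact}

\begin{proof}
The size of the family is unchanged. So is the number of disjoint pairs in which some member contains both or neither of $x,y$. Let $\mathcal I$ be the family of those $R$ for which $R\cup\{x\}$ and $R\cup\{y\}$ both lie in $\F$. The number of remaining disjoint pairs is $e(\mathcal I\cup\cP,\mathcal I\cup\cQ)$ before the shift and $e(\mathcal I\cup\cP\cup\cQ,\mathcal I)$ after it.
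\end{proof}

Now let $\F$ be stable. We set aside $X:=[r]$ and record the traces on $X$ by functions on $\binom Mk$, where $M:=[r+1,n]$. For $W\subseteq M$ with $|W|\ge2k$, let $\E_Wf$ be the average of $f$ over $\binom Wk$. Let $\ip fg_W$ be the average of $f(K)g(K')$ over all ordered pairs of disjoint sets $K,K'\in\binom Wk$. We omit the subscript when $W=M$.

Put $z:=m-2k$. For $0\le t,t'\le k$, the number of ordered pairs of disjoint subsets of $M$ of sizes $k-t$ and $k-t'$ is
\[
N_{t,t'}:=\frac{m!}{(k-t)!\,(k-t')!\,(z+t+t')!}.
\]
Define
\[
N:=N_{0,0},\qquad p:=\frac{N_{1,0}}{N}=\frac{k}{z+1},\qquad u_t:=\frac{N_{t,0}}{N_{1,0}}=\prod_{l=2}^{t}\frac{k-l+1}{z+l}\quad(1\le t\le k).
\]
Since $z+1\ge498rk$, we have
\begin{equation}\label{eqsmall}
\lambda:=rp\le\frac1{498},\qquad p\le\frac1{996},\qquad u_1=1,\qquad u_t\le p^{t-1}.
\end{equation}

For $T\subseteq X$ with $1\le|T|\le k$ and $K\in\binom Mk$, let $a_T(K)$ be the proportion of sets $R\in\binom{K}{k-|T|}$ with $T\cup R\notin\F$. Let $\T$ be the collection of all these sets $T$ other than $\{r\}$. Define
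\[
a:=\sum_{T\in\T}u_{|T|}a_T,\qquad c:=1-a_{\{r\}},\qquad
b(K):=\begin{cases}1/p,&\text{if }K\in\F,\\0,&\text{otherwise.}\end{cases}
\]
Thus $a$ measures what is missing from the first $r-1$ stars, $c$ measures what is present in the $r$-th star, and $b$ measures what lies outside all $r$ stars. In each case the unit is roughly one star. The following two lemmas are proved in Section \ref{sec3}.

\begin{lemma}\label{lemtrace}
If $\F$ is stable, then $0\le a\le1.01r$ and
\[
\frac{\Delta(\F)}{Np^2}\ge\tfrac12\ip aa+\tfrac12\ip bb+\ip cb+0.49\ip a{1-c}-\ip ab .
\]
\end{lemma}

\begin{lemma}\label{lemwindow}
Let $\F$ be stable, and let $M=V\cup W$ be a partition with $|V|=\lfloor m/5\rfloor$. Put $\alpha:=\E_Va$, $\beta:=\E_Wb$, $\gamma:=\E_Wc$ and $\xi:=\beta-0.48(1-\gamma)$. Then
\begin{equation}\label{eqwindow}
\alpha\xi\le\tfrac12\ip aa_V+\tfrac12\ip bb_W+\ip cb_W,
\end{equation}
and the inequality is strict if $\xi>0$.
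\end{lemma}

\subsection{Quantitative Part of Theorem \ref{thmDelta}}

By Fact \ref{factshift} we may assume that $\F$ is stable. Choose the partition in Lemma \ref{lemwindow} uniformly at random. By symmetry, a random $k$-subset of $V$ together with a random $k$-subset of $W$ is a uniformly random ordered pair of disjoint $k$-subsets of $M$. The same is true of a random disjoint pair inside $V$, or inside $W$. So the expectation of $\alpha\xi$ is $\ip ab-0.48\ip a{1-c}$, and averaging \eqref{eqwindow} gives
\begin{equation}\label{eqavg}
\ip ab-0.48\ip a{1-c}\le\tfrac12\ip aa+\tfrac12\ip bb+\ip cb .
\end{equation}
Together with Lemma \ref{lemtrace}, this yields
\begin{equation}\label{eqfinal}
\frac{\Delta(\F)}{Np^2}\ge0.01\ip a{1-c}\ge0 .
\end{equation}

\subsection{Uniqueness Part of Theorem \ref{thmDelta}}

We begin with stable families.

\begin{lemma}\label{lemstable}
If $\F$ is stable and $\Delta(\F)=0$, then $\F$ is standard.
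\end{lemma}

\begin{proof}
By \eqref{eqfinal} we have $\ip a{1-c}=0$, and equality holds in \eqref{eqavg}. Hence equality holds in \eqref{eqwindow} for every partition, so $\xi\le0$ for every partition. Averaging $\alpha\xi\le0$ gives $\ip ab=0$.

Suppose that $\F$ is not standard. Then $\F$ has a member avoiding $[r]$, and some $k$-set meeting $[r-1]$ is not in $\F$. By stability,
\[
[r+1,r+k]\in\F\qquad\text{and}\qquad\{r-1\}\cup[n-k+2,n]\notin\F.
\]
So $b([r+1,r+k])>0$ and $a([n-k+1,n])>0$. These two $k$-sets are disjoint, which contradicts $\ip ab=0$.
\end{proof}

Now let $\F$ be any family with $\Delta(\F)=0$, and shift it until it is stable. By Fact \ref{factshift} and the quantitative part, $\Delta$ vanishes on every family along the way. The last of them is standard by Lemma \ref{lemstable}. So it remains to undo one shift, which we do in the manner of \cite{HK,HP}.

\begin{lemma}
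If $\Delta(\F)=0$ and $\G:=S_{xy}(\F)$ is standard, then $\F$ is standard.
\end{lemma}

\begin{proof}
Let $\cP$ and $\cQ$ be as in \eqref{eqPQ}. We have $\Delta(\G)=0$ and $e(\cP,\cQ)=0$. If $\cP$ or $\cQ$ is empty, then $\F$ is isomorphic to $\G$. So fix $P\in\cP$ and $Q\in\cQ$. A $(k-1)$-set disjoint from $P\cup Q$ lies in neither $\cP$ nor $\cQ$. Hence
\begin{equation}\label{eqR}
\begin{gathered}
\text{no $(k-1)$-set $R$ avoiding $P\cup Q\cup\{x,y\}$}\\
\text{satisfies both $R\cup\{x\}\in\G$ and $R\cup\{y\}\notin\G$.}
\end{gathered}
\end{equation}
We will also use that a family invariant under the transposition of $x$ and $y$ is contained in $\F$ if it is contained in $\G$, and contains $\F$ if it contains $\G$.

Case (i): $\U_Y\subseteq\G$ with $|Y|=r-1$. By Fact \ref{fact}, $\G\setminus\U_Y$ is intersecting. Since $P\cup\{y\}\notin\G$, we have $y\notin Y$. If $x\notin Y$, then $\U_Y\subseteq\F$. So let $x\in Y$. If $\G\subseteq\U_{Y\cup\{y\}}$, then $\F\subseteq\U_{Y\cup\{y\}}$. Otherwise some $B\in\G$ avoids $Y\cup\{y\}$. Take a $(k-1)$-set $R$ avoiding $P\cup Q\cup B\cup Y\cup\{y\}$. Then $R\cup\{x\}\in\G$, while $R\cup\{y\}\notin\G$ because it is disjoint from $B$. This contradicts \eqref{eqR}.

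Case (ii): $\G\subseteq\U_X$ for some $r$-set $X$. By Fact \ref{fact}, $\U_X\setminus\G$ is intersecting and its members meet $X$ exactly once. We get $\F$ from $\G$ by replacing $x$ with $y$ in some members, so $\F\subseteq\U_X$ unless $x\in X$ and $y\notin X$. Assume the latter. If $\U_{X\setminus\{x\}}\subseteq\G$, then $\U_{X\setminus\{x\}}\subseteq\F$. Otherwise some $A\in\U_X\setminus\G$ meets $X\setminus\{x\}$, and so $x\notin A$. Take a $(k-1)$-set $R$ avoiding $P\cup Q\cup A\cup X\cup\{y\}$. Then $R\cup\{y\}\notin\G$, while $R\cup\{x\}\in\G$ because it is disjoint from $A$. This again contradicts \eqref{eqR}.
\end{proof}

This proves Theorem \ref{thmDelta}, and hence Theorem \ref{main}.

\section{Proofs of Lemma \ref{lemtrace} and Lemma \ref{lemwindow}}\label{sec3}

In this section $\F$ is stable, $X=[r]$, $\A=\U_X\setminus\F$ and $\B=\F\setminus\U_X$. We write
\[
\A_T:=\{A\in\A:A\cap X=T\},\qquad \A':=\bigcup_{T\in\T}\A_T,\qquad \C:=\{F\in\F:F\cap X=\{r\}\}.
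\]

\subsection{Proof of Lemma \ref{lemtrace}}

We start with a consequence of stability.

\begin{clm}\label{clmdom}
If $T\in\T$ and $i=\min T$, then $i<r$ and $a_T\le a_{\{i\}}\le1-c$.
\end{clm}

\begin{proof}
We have $i<r$ since $T\ne\{r\}$. Fix $K\in\binom Mk$ and choose a random chain $R\subseteq R'\subseteq K$ with $|R|=k-|T|$ and $|R'|=k-1$. By stability, $\{r\}\cup R'\in\F$ implies $\{i\}\cup R'\in\F$, which in turn implies $T\cup R\in\F$. Taking probabilities proves the claim.
\end{proof}

For every $i\in X$, \eqref{eqsmall} gives
\begin{equation}\label{eqsums}
\sum_{i\in T\subseteq X}p^{|T|-1}\le e^{\lambda},\qquad
\sum_{i\in T\subseteq X}|T|\,p^{|T|-1}\le(1+\lambda)e^{\lambda}.
\end{equation}
In particular $0\le a\le re^\lambda\le1.01r$.

Next we rewrite \eqref{eqDelta}. Each $B\in\B$ is disjoint from exactly $\binom{m-k}{k-1}$ of the $k$-sets with trace $\{r\}$ on $X$, and these sets form $\C\cup\A_{\{r\}}$. Also, $\A_{\{r\}}$ is intersecting and $w(1)=0$. Hence
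\begin{equation}\label{eqfive}
\Delta(\F)=e(\C,\B)+\dpr(\B)-e(\A',\B)+\dpr(\A')+\sum_{T\in\T}\Bigl(w(|T|)\,|\A_T|+e(\A_T,\A_{\{r\}})\Bigr).
\end{equation}

Take a random ordered pair of disjoint $k$-subsets of $M$, and pass to random subsets of them of sizes $k-t$ and $k-t'$. The result is a uniformly random disjoint pair of these sizes. Therefore
\begin{equation}\label{eqthree}
e(\C,\B)=Np^2\ip cb,\qquad \dpr(\B)=\tfrac12Np^2\ip bb,\qquad e(\A',\B)=Np^2\ip ab .
\end{equation}
In the same way, if $T$ and $T'$ are disjoint non-empty traces of sizes $t$ and $t'$, then
\begin{equation}\label{eqAA}
e(\A_T,\A_{T'})=N_{t,t'}\ip{a_T}{a_{T'}}.
\end{equation}
Moreover, for $1\le t,t'\le k$,
\begin{equation}\label{eqkappa}
N_{t,t'}=Np^2u_tu_{t'}\prod_{l=1}^{t'}\frac{z+l}{z+t+l}\ge Np^2u_tu_{t'}\Bigl(1-\frac{tt'}{z+1}\Bigr).
\end{equation}
It remains to estimate the last two terms of \eqref{eqfive}.

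\begin{clm}\label{clmlin}
The sum over $\T$ in \eqref{eqfive} is at least $Np^2(1-2p)\ip a{1-c}$.
\end{clm}

\begin{proof}
Let $T\in\T$ and $t=|T|$. If $t=1$, then $e(\A_T,\A_{\{r\}})=N_{1,1}\ip{a_T}{1-c}$ by \eqref{eqAA}. If $t\ge2$, then
\[
w(t)\ge\binom{m-k+t-1}{k-1}\ge(1-p)\binom{m-k+t}{k-1}.
\]
Since $|\A_T|=\binom m{k-t}\E a_T$, it follows that
\[
w(t)|\A_T|\ge(1-p)N_{t,1}\,\E a_T\ge(1-p)N_{t,1}\ip{a_T}{1-c}.
\]
In both cases \eqref{eqkappa} gives $N_{t,1}\ge Np^2u_t(1-p)$, as $t\le k$. Summing over $T$ proves the claim.
\end{proof}

\begin{clm}\label{clmquad}
$\dpr(\A')\ge Np^2\bigl(\tfrac12\ip aa-0.505\ip a{1-c}\bigr)$.
\end{clm}

\begin{proof}
By \eqref{eqAA} and \eqref{eqkappa},
\[
\frac{2\dpr(\A')}{Np^2}\ge\sum_{T,T'\in\T}u_{|T|}u_{|T'|}\Bigl(1-|T\cap T'|-\frac{|T||T'|}{z+1}\Bigr)\ip{a_T}{a_{T'}},
\]
because the terms with $T\cap T'\ne\emptyset$ are non-positive. The summand $1$ in the bracket contributes $\ip aa$. For the other two summands we use $a_{T'}\le1-c$, together with
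\[
\sum_{T'\in\T}u_{|T'|}\Bigl(|T\cap T'|+\frac{|T||T'|}{z+1}\Bigr)\le|T|e^\lambda\Bigl(1+\frac r{z+1}\Bigr)\le|T|(1+\lambda)e^\lambda .
\]
Grouping the sets $T$ by their smallest element, Claim \ref{clmdom} and \eqref{eqsums} give
\[
\sum_{T\in\T}|T|\,u_{|T|}a_T\le(1+\lambda)e^\lambda\sum_{i<r}a_{\{i\}}\le(1+\lambda)e^\lambda a .
\]
Therefore
\[
\frac{2\dpr(\A')}{Np^2}\ge\ip aa-(1+\lambda)^2e^{2\lambda}\ip a{1-c}.
\]
By \eqref{eqsmall} we have $(1+\lambda)^2e^{2\lambda}\le1.01$, as desired.
\end{proof}

Substitute \eqref{eqthree} and Claims \ref{clmlin} and \ref{clmquad} into \eqref{eqfive}. Since $1-2p-0.505\ge0.49$, Lemma \ref{lemtrace} follows. \qed

\subsection{Proof of Lemma \ref{lemwindow}}

We use two classical results. For $W\subseteq M$ with $|W|=q\ge2k$, put $\rho_W:=k/(q-k)$.

\begin{theorem}[Eigenvalues of Kneser graphs, see Lov\'asz \cite{Lov79}]\label{thmeig}
The space of real functions on $\binom Wk$ is an orthogonal sum of subspaces $Z_0,\dots,Z_k$. Here $Z_0$ consists of the constants, and $Z_1$ consists of the functions $K\mapsto\sum_{y\in K}e_y$ with $\sum_{y\in W}e_y=0$. If $f_j$ and $g_j$ denote the components of $f$ and $g$ in $Z_j$, then
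\[
\ip fg_W=\sum_{j=0}^k(-1)^j\tau_j\,\E_W(f_jg_j),\qquad\text{where }\ \tau_j=\binom{q-k-j}{k-j}\Big/\binom{q-k}{k}.
\]
\end{theorem}

Note that $\tau_j=\prod_{l=0}^{j-1}\frac{k-l}{q-k-l}\le\rho_W^{\,j}$. Consequently,
\begin{align}
\ip fg_W&\ge\E_Wf\cdot\E_Wg-\rho_W\sqrt{\Var_Wf\cdot\Var_Wg},\label{eqmix}\\
\ip ff_W&\ge(\E_Wf)^2-\rho_W\E_Wf_1^2-\rho_W^3\E_Wf^2.\label{eqlevel}
\end{align}

\begin{theorem}[Hoeffding {\cite[Theorem 4]{Hoe63}}]\label{thmhoe}
Let $H$ be the sum of $k$ numbers sampled from a finite list without replacement, and let $H'$ be the sum of $k$ numbers sampled from it with replacement. Then $\E\varphi(H)\le\E\varphi(H')$ for every continuous convex function $\varphi$.
\end{theorem}

The next claim improves \eqref{eqmix} for a family whose degrees are small. Its proof is a fourth-moment estimate of the kind familiar from the Friedgut--Kalai--Naor theorem \cite{FKN}.

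\begin{clm}\label{clmdeg}
Let $f:\binom Wk\to\{0,1\}$ have mean $\mu$, and put $\rho=\rho_W$. For $y\in W$, let $v_y$ be the average of $f$ over the sets containing $y$. If $v_y\le v$ for all $y$, then
\[
\ip ff_W\ge\mu^2-\rho\mu\Bigl((1+\rho)\bigl(v^{2/3}+\sqrt{3\mu}\bigr)+\rho^2\Bigr).
\]
\end{clm}

\begin{proof}
Put $d_y:=v_y-\mu$. The average of the $v_y$ is $\mu$, so $\sum_yd_y=0$ and $|d_y|\le v$. Let
\[
h(K):=\sum_{y\in K}d_y,\qquad\sigma^2:=\frac kq\sum_{y\in W}d_y^2 .
\]
For any $g(K)=\sum_{y\in K}e_y$ in $Z_1$, direct calculation gives
\[
\E_W(fg)=\frac kq\sum_yd_ye_y,\qquad\E_W(hg)=\frac{q-k}{q-1}\cdot\frac kq\sum_yd_ye_y .
\]
Hence $f_1=\frac{q-1}{q-k}h$ and $\E_W(fh)=\sigma^2$. So $\E_Wf_1^2=\E_W(ff_1)\le(1+\rho)\sigma^2$. By \eqref{eqlevel}, it suffices to prove that $\sigma^2\le\mu(v^{2/3}+\sqrt{3\mu})$. We may assume that $\sigma>0$.

By Theorem \ref{thmhoe},
\[
\E_Wh^4\le\frac kq\sum_yd_y^4+3\sigma^4\le v^2\sigma^2+3\sigma^4.
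\]
By H\"older's inequality,
\[
\sigma^8=\bigl(\E_W(fh)\bigr)^4\le\mu^3(v^2\sigma^2+3\sigma^4).
\]
So $\eta:=\sigma^2/\mu$ satisfies $\eta^3\le v^2+3\mu\eta$. If $\eta>v^{2/3}+\sqrt{3\mu}$, then $\eta^3>\eta(v^{4/3}+3\mu)\ge v^2+3\mu\eta$, a contradiction.
\end{proof}

Now let $V,W,\alpha,\beta,\gamma,\xi$ be as in Lemma \ref{lemwindow}. We have
\[
|W|-k\ge\tfrac45m-k\ge\tfrac45(z+1),\qquad|V|-k\ge\tfrac15(m-5-5k)\ge\tfrac15(z+1)(1-6p).
\]
Hence
\begin{equation}\label{eqrho}
\rho:=\rho_W\le1.25p\le0.00126,\qquad\rho_V\le5.1p .
\end{equation}
The functions $a,b,c$ are non-negative, so \eqref{eqwindow} is trivial if $\xi\le0$. From now on we assume that $\xi>0$, and we prove strict inequality. Note that $\xi\le\beta$, $\alpha\le1.01r$ and $\E_Wb^2=\beta/p$.

If $\beta>2.02r+1.25$, then by \eqref{eqmix} and \eqref{eqrho},
\[
\tfrac12\ip bb_W\ge\tfrac12\beta(\beta-1.25)>1.01r\beta\ge\alpha\xi,
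\]
and we are done. So we may assume that $\beta\le2.02r+1.25\le2.7r$.

\begin{clm}\label{clmW}
$\tfrac12\ip bb_W+\ip cb_W>\tfrac12\xi^2+0.02\xi$.
\end{clm}

\begin{proof}
We apply Claim \ref{clmdeg} to $f=pb$, the indicator of $\B$ on $\binom Wk$. Its mean is $\mu=p\beta\le2.7/498$.

By the definition of $c$, exactly $\gamma\binom q{k-1}$ of the sets $R\in\binom W{k-1}$ satisfy $R\cup\{r\}\in\F$, where $q=|W|$. If $y\in B\in\B$, then $(B\setminus\{y\})\cup\{r\}\in\F$ by stability. Therefore
\[
v_y\le\gamma\binom q{k-1}\Big/\binom{q-1}{k-1}\le(1+\rho)\gamma\qquad\text{for all }y\in W.
\]
Claim \ref{clmdeg} and \eqref{eqrho} now give
\begin{equation}\label{eqbb}
\begin{split}
\tfrac12\ip bb_W&\ge\tfrac12\beta^2-\tfrac58\beta\Bigl((1+\rho)^{5/3}\gamma^{2/3}+(1+\rho)\sqrt{3\mu}+\rho^2\Bigr)\\
&\ge\beta\bigl(\tfrac12\beta-0.63\gamma^{2/3}-0.08\bigr).
\end{split}
\end{equation}

Since $0\le c\le1$ and $\xi>0$, we have $\Var_Wc\le1-\gamma<\beta/0.48$. So by \eqref{eqmix},
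\begin{equation}\label{eqcb}
\ip cb_W\ge\gamma\beta-1.25p\sqrt{\frac\beta{0.48}\cdot\frac\beta p}\ge\beta(\gamma-0.06).
\end{equation}

The inequality of arithmetic and geometric means gives $\gamma^{2/3}\le\frac13\bigl(2\gamma/0.56+0.56^2\bigr)$, and so $0.63\gamma^{2/3}\le0.75\gamma+0.066$. Add \eqref{eqbb} and \eqref{eqcb}, and use $\frac12\beta=\frac12\xi+0.24(1-\gamma)$. We obtain
\begin{align*}
\tfrac12\ip bb_W+\ip cb_W&\ge\beta\bigl(\tfrac12\xi+0.24+0.76\gamma-0.75\gamma-0.066-0.14\bigr)\\
&\ge\beta\bigl(\tfrac12\xi+0.034\bigr).
\end{align*}
As $\beta\ge\xi>0$, the claim follows.
\end{proof}

\begin{clm}\label{clmV}
$\alpha\xi\le\tfrac12\ip aa_V+\tfrac12\xi^2+0.02\xi$.
\end{clm}

\begin{proof}
This is clear if $\alpha\le0.02$, so let $\alpha>0.02$. Since $0\le a\le1.01r$, we have
\[
\rho_V\Var_Va\le5.1p\cdot1.01r\alpha\le0.02\alpha.
\]
By \eqref{eqmix}, $\ip aa_V\ge\alpha^2-0.02\alpha\ge(\alpha-0.02)^2$. Hence
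\[
\alpha\xi=(\alpha-0.02)\xi+0.02\xi\le\tfrac12\ip aa_V+\tfrac12\xi^2+0.02\xi .\qedhere
\]
\end{proof}

Claims \ref{clmW} and \ref{clmV} give \eqref{eqwindow} with strict inequality. This proves Lemma \ref{lemwindow}. \qed

\section{Concluding remarks}\label{sec4}

Let $\overline\F=\binom{[n]}k\setminus\F$. Every $k$-set is disjoint from exactly $\binom{n-k}k$ others, so
\[
\dpr(\F)-\dpr(\overline\F)=\frac12\binom{n-k}k\bigl(|\F|-|\overline\F|\bigr).
\]
Thus $\F$ is optimal for its size if and only if $\overline\F$ is.

\begin{proof}[Proof of Corollary \ref{cor}]
By taking complements, it is enough to treat $s\le\frac1{1000}\binom nk$. If $n\le1000k$, then $s\le\binom{n-1}{k-1}$ and $\cL(s)$ is intersecting. Otherwise let $r=\lfloor n/(500k)\rfloor\ge2$. Then $rk/n\ge1/750$, and so
\[
|\U_r|\ge\bigl(1-e^{-rk/n}\bigr)\binom nk>\frac1{1000}\binom nk .
\]
Hence Theorem \ref{main} applies with some $r'\le r$ in place of $r$.
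\end{proof}

The condition $n\ge500rk$ cannot be relaxed to $n\ge rk/8$. To see this, let $k\ge14$, $n>1000k$ and $r=\lceil7n/k\rceil$. Then $n\ge rk/8$ and $r\le n/2+1$. The complement of $\U_r$ is $\binom{[r+1,n]}k$, and it has at most $e^{-7}\binom nk<\frac1{1000}\binom nk$ members. By the proof above, its size is covered by Theorem \ref{main} with some $r'\le n/(500k)$. This family is not intersecting, contains no full star, and is not contained in a union of $r'$ full stars. So it is not optimal, and therefore neither is $\U_r=\cL(|\U_r|)$.

We have not tried to optimize the constant $500$, and our results say nothing about Conjecture \ref{conj} for densities near $1/2$. In view of the case $k=2$ \cite{AK78}, we close with the following question.

\begin{question}
Let $\varepsilon>0$, and let $n/k$ be sufficiently large in terms of $\varepsilon$. Does $\cL(s)$ minimize the number of disjoint pairs for every $s\le(\frac12-\varepsilon)\binom nk$?
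\end{question}

\end{document}
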